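# One equation suffices: the tent map generates polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bournez, Durand and Ouazzani characterized the polynomial-time functions FP as the closure of basic arithmetic under composition and all linear length-ODE systems. We show that the whole scheme, together with the arithmetic, can be replaced by the solution of one fixed scalar equation with one sign test. With the constants 1 and 2, this solution generates FP by composition alone. The equation is the tent map with denominators cleared. The main step compiles any Boolean circuit into the slope and starting point of a tent map. It follows that predicting the tent map is P-complete.

## 1. Introduction

Let $\ell(x)$ be the binary length of $x$, with $\ell(0)=0$. Let $\mathrm{sg}(w)$ be 1 if $w>0$ and 0 otherwise. The *length-ODE* $\partial\mathbf f/\partial\ell=\mathbf u(\mathbf f,x,\mathbf y)$ means
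$$\mathbf f(x+1,\mathbf y)=\mathbf f(x,\mathbf y)+\big(\ell(x+1)-\ell(x)\big)\,\mathbf u(\mathbf f(x,\mathbf y),x,\mathbf y).$$
It is *linear* if $\mathbf u=A\mathbf f+B$, where the entries of $A$ and $B$ are expressions over $+,-,\times,\mathrm{sg}$ in which $\mathbf f$ occurs only under $\mathrm{sg}$. The entries may use previously defined functions of $x,\mathbf y$.

The algebra $\mathbb{DL}$ is the closure of $0,1,\ell,+,-,\times,\mathrm{sg}$ and the projections under composition and linear length-ODEs. The main theorem of [1] is $\mathbb{DL}=\mathrm{FP}$.

We write $\mathrm{FTC}^0$ for the functions computed by DLOGTIME-uniform threshold circuits of constant depth and polynomial size, and FL for the logspace functions. Both classes are closed under composition, and $\mathrm{FTC}^0\subseteq\mathrm{FL}\subseteq\mathrm{FP}$.

### Best previous results

**Discrete ODEs.** The proof in [1] (journal version [2]) simulates a register machine. It uses one unknown per register, and the number of sign tests grows with the program. A universal machine would make both numbers constant, but the equation would then contain that machine's program.

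Later work varies the scheme:

- Blanc and Bournez [3] replace the sign by analytic functions over the reals.
- Antonelli, Durand and Kontinen [4] show that scalar equations with no test on the unknown characterize $\mathrm{FTC}^0$. They place several scalar schemes with restricted tests between $\mathrm{FAC}^0$ and $\mathrm{FAC}^1$.
- Antonelli and Skapinakis [5] announce a characterization of FP, over an algebra for $\mathrm{FAC}^0$, by the scheme $\partial f/\partial\ell=f+K$. Here $K$ ranges over generalized $\{0,1\}$-valued expressions.

All of these characterizations close under an infinite family of equations.

**Finite bases.** Muchnik's method gives FP a finite basis under composition, using a function that enumerates Turing machines (see the introduction of [6]). Volkov [6] found a five-function basis for $\mathrm{FTC}^0$. He observed that adding any function complete for FP under $\mathrm{FTC}^0$ reductions gives a basis for FP.

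**Low-dimensional dynamics.** Piecewise affine maps of the plane simulate Turing machines [7]. Some exceptional real parameters of the logistic family are Turing complete in a computability sense [8]. Greedy expansion with respect to an arbitrary list of superincreasing weights is P-complete [9]. Okada and Kijima [10] ask for the complexity of predicting the tent map, and prove smoothed space upper bounds for a related problem. I know of no previous hardness result for tent-map prediction.

### New results

Define $\tau:\mathbb N^5\to\mathbb N$, with arguments $(x,p,q,a,b)$, by
$$\tau(0,p,q,a,b)=a,\qquad \frac{\partial\tau}{\partial\ell}=\big|\,p\tau-b\,q^{\ell(x)}\big|-\tau, \tag{1}$$
where $0^0=1$. Since $|w|=(2\,\mathrm{sg}(w)-1)w$, this is a scalar linear length-ODE with one sign test. Its forcing term $h=bq^{\ell(x)}$ solves $\partial h/\partial\ell=(q-1)h$. Hence $\tau\in\mathbb{DL}$.

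Let $\mathcal T\subseteq\mathbb{DL}$ be the closure of $1$, $2$, the projections and $\tau$ under **composition only**.

**Theorem 1.** $\mathcal T=\mathrm{FP}$.

One evaluation of $\tau$ can do all the sequential work.

**Theorem 2.** For every $f\in\mathrm{FP}$ there are $g_0,\dots,g_5\in\mathrm{FTC}^0$ such that
$$f(\mathbf y)=g_0\big(\mathbf y,\ \tau(g_1(\mathbf y),\dots,g_5(\mathbf y))\big).$$

Write $\mathrm{Tent}_\beta(x)=\beta\min(x,1-x)$.

**Theorem 3.** The following problem is P-complete under $\mathrm{FTC}^0$ many-one reductions: given rationals $\beta\in(1,2)$ and $x\in[0,1]$ in binary, and $T$ in unary, decide whether $\mathrm{Tent}_\beta^T(x)<1/2$. It remains P-complete for dyadic $\beta$ and $x$.

Unless $\mathrm L=\mathrm P$, neither the sign test nor the growth of the forcing term can be removed from (1).

**Proposition 4.**

(a) If $A$ and $B$ may not depend on the unknown, then the resulting subalgebra of $\mathbb{DL}$ lies in FL, even with systems of any dimension.

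(b) The function $\tau(x,p,1,a,b)$ is in FL.

## 2. Preliminaries

Equation (1) says that $\tau(x,p,q,a,b)=F_{\ell(x)}$, where
$$F_0=a,\qquad F_{t+1}=|pF_t-bq^t|.$$
By induction $F_t\le(a+b)(p+q+1)^t$. Thus $\tau\in\mathrm{FP}$ and $\mathcal T\subseteq\mathrm{FP}$.

Put $V_\beta(w)=|\beta w-1|$. For $q,c\ge1$, another induction gives
$$\tau(x,p,q,a,cq)=c\,q^t\,V_{p/q}^{\,t}(a/c),\qquad t=\ell(x). \tag{2}$$

We use three known facts.

**Fact A** (Hesse, Allender, Barrington [11]). Iterated addition, iterated multiplication and division of binary integers are in $\mathrm{FTC}^0$. So is conversion from Chinese remainder representation, with small primes, to binary.

Consequently, for an integer polynomial given by its coefficient list, $\mathrm{FTC}^0$ can evaluate it at a rational. It can also raise the polynomial to a unary power, by substituting a large power of 2 for the variable. Rounding a rational to a unary number of binary places is in $\mathrm{FTC}^0$ as well.

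**Fact B** (Volkov [6, Chapter 1]). The functions
$$x+y,\qquad \max(x-y,0),\qquad \lfloor x/y\rfloor,\qquad x\wedge y,\qquad 2^{\lfloor\log_2x\rfloor^2}$$
generate $\mathrm{FTC}^0$ under composition. Here $\wedge$ is bitwise AND, and undefined quotients and logarithms are 0. Volkov calls the class FFOM; it equals $\mathrm{FTC}^0$ by [12].

**Fact C** (the standard tableau construction; see [13]). For $f\in\mathrm{FP}$, one can compute from $\mathbf y$, in $\mathrm{FTC}^0$, a circuit of constant gates and binary NOR gates, numbered topologically, with distinct output gates carrying the bits of $f(\mathbf y)$. The uniformity holds because the circuit is a grid of copies of a fixed gadget, numbered row by row.

## 3. From circuits to digit strings

In base 2, a carry replaces a digit 2 by a digit 1 one place to the left. Suppose instead that the base is $1/\zeta$, where $2\zeta=1+W(\zeta)$ and the polynomial $W$ has only terms of high degree. Then each carry also deposits a copy of $W$ far to the right.

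We let $W$ list the wires of a circuit, and arrange that a gate carries exactly when its value is 1. The difficulty is that every carry deposits *all* the wires, including those of other gates. We must ensure that these stray deposits cause no further carries.

### 3.1 Networks

A *network* has nodes $1,\dots,m$ and edges $(u,v)$ with $u<v$. Each node $v$ has a value $\sigma_v\in\{0,1\}$ and one of three types:

- A *source* has no predecessor, and its value is given.
- A *relay* has one predecessor and copies its value.
- A *NOR node* has two distinct predecessors, both relays, and computes their NOR.

We require that each node has at most one relay successor and at most one NOR successor. Node 2 must be a relay fed by node 1. The *outputs* are the nodes $o,\dots,m$ for some $o\ge3$, and they have no successors.

A circuit from Fact C with $n$ gates becomes a network as follows. Replace each gate by a source or NOR node followed by a chain of $2n$ relays. If gate $j$ is a NOR gate, feed it from relay $2j-1$ in the chain of its first argument and relay $2j$ in the chain of its second. Number the nodes chain by chain. Finally, attach a new relay to the end of each output gate's chain, and number these new relays last. This conversion is in $\mathrm{FTC}^0$.

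### 3.2 Addresses

We use the standard power-sum construction of a set with distinct triple sums. Put
$$K=3m^2+1,\qquad s_v=v+Kv^2+K^2v^3,\qquad \alpha_v=s_v+4s_m\min(v,o),$$
$$\Lambda=6s_m,\qquad \lambda=6(\alpha_2-\alpha_1),\qquad T=6\alpha_o-1.$$
All these numbers are $O(m^8)$. The *addresses* $\alpha_v$ increase strictly. Also $\Lambda>1000$ and $\lambda>4\Lambda$.

**Lemma 5.**

(i) A sum of three addresses determines the multiset of the three nodes. The same holds for sums of two addresses.

(ii) Distinct edges $(u,v)$ have distinct differences $\alpha_v-\alpha_u$. The smallest belongs to the edge $(1,2)$.

*Proof.* (i) Reducing $\alpha_u+\alpha_v+\alpha_w$ modulo $4s_m$ gives $s_u+s_v+s_w$. Since $3m^2<K$, this determines the first three power sums of $u,v,w$. These determine the multiset by Newton's identities. For sums of two addresses, add $\alpha_1$.

(ii) Equal differences give $\{v,u'\}=\{v',u\}$ by (i). As $u\ne v$, the edges coincide. For any edge we have $u<o$, so $\alpha_v-\alpha_u\ge4s_m+s_v-s_u$. The increments $s_{j+1}-s_j$ are positive and increasing, so this is at least $4s_m+s_2-s_1=\alpha_2-\alpha_1$. ∎

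Call $(u,v,g)$ a *stray triple* if $(u,v)$ is an edge and $g$ is a node other than $u$. Its address is $\alpha_v-\alpha_u+\alpha_g$.

**Lemma 6.** No stray triple has the address of a node. If two distinct stray triples share an address, they are $(u,v,v')$ and $(u,v',v)$, where one of $v,v'$ is a relay and the other is a NOR node. No three share an address.

*Proof.* If $\alpha_v+\alpha_g=\alpha_u+\alpha_w$, then $u\in\{v,g\}$, which is impossible.

If $(u,v,g)$ and $(u',v',g')$ share an address, then $\{v,g,u'\}=\{v',g',u\}$ as multisets. Since $u\notin\{v,g\}$, we get $u=u'$. For distinct triples this forces $v'=g$, $g'=v$ and $v\ne v'$, so the second triple is determined by the first. The nodes $v,v'$ are distinct successors of $u$, so their types differ. ∎

### 3.3 The carry identity

Assign polynomials in $z$ to the nodes:

| Node $v$ | $S_v$ | $Q_v$ | $X_v$ |
|---|---|---|---|
| source | not used | $1$ | $2\sigma_vz$ |
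| relay fed by a source or relay | $z-z^2$ | $1$ | $z+z^2$ |
| relay fed by a NOR node | $z-z^2$ | $1$ | $z+z^3$ |
| NOR node | $-z^2$ | $1+z$ | $z+2z^2$ |

Every product $S_vQ_g$ is one of
$$z-z^2,\qquad z-z^3,\qquad -z^2,\qquad -z^2-z^3.$$
Write $S_vQ_g=C^+_{vg}-C^-_{vg}$, where $C^+_{vg}$ and $C^-_{vg}$ have coefficients in $\{0,1\}$ and disjoint supports. Define
$$W(z)=\sum_{\text{edges }(u,v)}S_v\,z^{6(\alpha_v-\alpha_u)},\qquad R(z)=1-2z+W(z),$$
$$X(z)=\frac{z^5}{1-z^6}+\sum_vX_v\,z^{6\alpha_v}+\sum_{\text{stray }(u,v,g)}C^-_{vg}\,z^{6(\alpha_v-\alpha_u+\alpha_g)}.$$

These depend only on the wiring and the source values. The coefficient lists of $W$ and of the two finite sums in $X$ are computable in $\mathrm{FTC}^0$, without evaluating the network. The next polynomial uses all the values, and appears only in the analysis:
$$Q(z)=\sum_v\sigma_vQ_v\,z^{6\alpha_v}.$$

**Lemma 7.** Write $X+RQ=\sum_{j\ge0}d_jz^j$. Then all $d_j$ lie in $\{0,1\}$, and
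$$d_{6i+4}=0,\qquad d_{6i+5}=1,\qquad d_{6\alpha_v}=\sigma_v$$
for all $i\ge0$ and all nodes $v$. The coefficients of $X$ lie in $\{0,1,2\}$.

*Proof.* Let *block $i$* consist of the exponents $6i,\dots,6i+5$. We describe its contents after dividing by $z^{6i}$.

The series $z^5/(1-z^6)$ puts $z^5$ in each block. All other contributions have degree at most 3. This proves the claims about $d_{6i+4}$ and $d_{6i+5}$, and we now ignore that series.

For each edge $(u,v)$ and node $g$, the product $WQ$ puts $\sigma_gS_vQ_g$ in block $\alpha_v-\alpha_u+\alpha_g$. If $g=u$, this is block $\alpha_v$. Otherwise the triple is stray.

*Node blocks.* By Lemma 6, block $\alpha_v$ contains exactly
$$X_v+(1-2z)\sigma_vQ_v+\sum_{u:\,(u,v)\text{ an edge}}\sigma_uS_vQ_u.$$

- For a source, this equals $\sigma_v$.
- For a relay with predecessor $u$, we have $\sigma_u=\sigma_v$. Moreover $X_v=z+z^e$ and $S_vQ_u=z-z^e$ for the same $e\in\{2,3\}$. The block therefore contains $\sigma_v+(1-\sigma_v)(z+z^e)$.
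- For a NOR node with $j$ predecessors of value 1, it contains $z+2z^2+\sigma_v(1-z-2z^2)-jz^2$. For $j=0,1,2$ this equals $1$, $z+z^2$ and $z$ respectively.

In each case the coefficients lie in $\{0,1\}$ and the constant term is $\sigma_v$.

*Stray blocks.* Together with its term in $X$, a stray triple contributes
$$C^-_{vg}+\sigma_gS_vQ_g=\sigma_gC^+_{vg}+(1-\sigma_g)C^-_{vg}.$$
This has coefficients in $\{0,1\}$, and its support lies in that of $S_vQ_g$. If two triples share a block, then by Lemma 6 the two products are
$$(z-z^2)(1+z)=z-z^3\qquad\text{and}\qquad(-z^2)\cdot1=-z^2.$$
Their supports are disjoint, so the total again has coefficients in $\{0,1\}$.

The remaining blocks receive nothing. The same disjointness, together with the table, gives the bound on the coefficients of $X$. ∎

## 4. The tent map reads the digits

### 4.1 The slope

**Lemma 8.** The polynomial $R$ has a real root $\zeta$ with $0<\zeta-\frac12\le2^{-2\Lambda}$. Given the network and a unary $j$, a rational within $2^{-j}$ of $\zeta$ is computable in $\mathrm{FTC}^0$.

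*Proof.* By Lemma 5(ii), $W$ has coefficients in $\{0,\pm1\}$. It equals $z^\lambda(z-z^2)$ plus terms of degree at least $\lambda+7$. Hence
$$W(\tfrac12)\ge2^{-\lambda}\big(\tfrac14-\tfrac1{64}\big)>0.$$
For complex $|z|\le3/4$,
$$|W(z)|\le4(3/4)^\lambda<0.01,\qquad |W'(z)|\le(4\lambda+16)(3/4)^\lambda<0.01.$$
So $R(1/2)>0>R(0.51)$, and there is a root $\zeta\in(1/2,0.51)$. It satisfies
$$\zeta-\tfrac12=\tfrac12W(\zeta)\le\frac{\zeta^{\lambda+1}}{2(1-\zeta)}\le\zeta^\lambda\le2^{-\lambda/2}\le2^{-2\Lambda}.$$

We approximate $\zeta$ by Bernoulli's classical method. (Jeřábek [14] also uses power series to find roots with threshold circuits.) On $|z|=3/4$ we have $|1-2z|\ge1/2>|W(z)|$. By Rouché's theorem, $\zeta$ is the only zero of $R$ inside this circle, and it is simple. Write $1/R(z)=\sum c_nz^n$ near 0. The residue theorem gives
$$c_n+\frac1{R'(\zeta)\zeta^{n+1}}=\frac1{2\pi i}\oint_{|z|=3/4}\frac{dz}{R(z)z^{n+1}}.$$
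The right side has modulus at most $(4/3)^n/0.49$. Since $|R'(\zeta)|<2.01$ and $4\zeta/3<0.68<2^{-1/2}$,
$$c_n=-\frac{1+\delta_n}{R'(\zeta)\zeta^{n+1}},\qquad|\delta_n|\le3\cdot2^{-n/2}.$$
Thus $|c_n/c_{n+1}-\zeta|\le8\cdot2^{-n/2}$ for $n\ge6$. Take $n=2j+6$.

Finally, $c_n$ is the coefficient of $z^n$ in $\sum_{i\le n}(2z-W)^i$. So $c_n$ and $c_{n+1}$ are computable in $\mathrm{FTC}^0$ by Fact A. ∎

### 4.2 The exact orbit

We use the classical correspondence between orbits and expansions in a non-integer base (compare [15]), and prove the case we need. Put
$$\beta_*=1/\zeta,\qquad\theta_j=2d_j-1,\qquad r_t=\sum_{j\ge0}\theta_{t+j}\zeta^{j+1}.$$
Since $R(\zeta)=0$, we have $\sum d_j\zeta^j=X(\zeta)$. The unknown polynomial $Q$ has disappeared, and
$$r_0=G(\zeta),\qquad\text{where }G(z)=2zX(z)-\frac z{1-z}. \tag{3}$$

Let
$$\eta=\sum_{j\ge1}(\zeta^j-2^{-j})=\frac{2\zeta-1}{1-\zeta}.$$
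Lemma 8 gives $0<\eta\le5\cdot2^{-2\Lambda}$.

By Lemma 7, both signs occur among $\theta_{t+1},\dots,\theta_{t+6}$. Compare $\theta_tr_t$ with the sum in which all later signs oppose $\theta_t$, and with the sum in which all agree with it. This gives
$$-\zeta\eta+2\zeta^7\le\theta_tr_t\le1+\eta-2\zeta^7.$$
As $2\zeta^7>1/64$,
$$0.01\le\theta_tr_t=|r_t|\le0.99. \tag{4}$$
From $r_{t+1}=\beta_*r_t-\theta_t$ we now obtain
$$\beta_*|r_t|-1=\theta_tr_{t+1},\qquad\text{and hence}\qquad V_{\beta_*}(|r_t|)=|r_{t+1}|. \tag{5}$$

### 4.3 A rational orbit

**Lemma 9.** From a network one can compute in $\mathrm{FTC}^0$ dyadic rationals $\beta\in(1,2)$ and $w_0\in[0,1]$ such that $w_T=V_\beta^T(w_0)$ has these properties:

(i) The integer $\lfloor2^{\Lambda-1}(1+w_T)\rfloor$ has binary digits $d_T\,d_{T+1}\cdots d_{T+\Lambda-1}$. These include $d_{6\alpha_v}=\sigma_v$ for every output $v$.

(ii) We have $\beta w_T>1$ if and only if $\sigma_o=1$.

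*Proof.* Put $\varepsilon=2^{-T-2\Lambda-1}$. The coefficients of $G$ have modulus at most 3, so $G(z)$ and $1/z$ are both 19-Lipschitz on $[0.4,0.6]$. By Lemma 8, equation (3) and Fact A, we can compute dyadic approximations of $\beta_*$ and $|r_0|$ within $\varepsilon/2$. Subtracting $\varepsilon/2$ from the first, we obtain $\beta,w_0$ with
$$\beta_*-\varepsilon\le\beta\le\beta_*<2,\qquad\big|w_0-|r_0|\big|\le\varepsilon.$$
Then $\beta>1$, and $w_0\in[0,1]$ by (4).

Let $w_t=V_\beta^t(w_0)$ and $e_t=\big|w_t-|r_t|\big|$. By (4) and (5),
$$e_{t+1}\le\big|\beta w_t-\beta_*|r_t|\big|\le2e_t+\varepsilon.$$
Hence $e_T\le2^{T+1}\varepsilon=2^{-2\Lambda}$. Since $T\equiv5\pmod6$, we have $\theta_T=1$ and $|r_T|=r_T$.

(i) Let $\xi=\sum_{j\ge0}d_{T+j}2^{-j-1}$. Then $|r_T-(2\xi-1)|\le\eta$, so
$$\big|2^{\Lambda-1}(1+w_T)-2^\Lambda\xi\big|\le2^{\Lambda-1}(e_T+\eta)\le3\cdot2^{-\Lambda}<\tfrac1{64}.$$
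Any six consecutive digits include a 0 and a 1. So the fractional part of $2^\Lambda\xi$ lies in $[1/64,63/64]$, and the two numbers have the same integer part. For an output $v$, the offset $6\alpha_v-T=1+6(s_v-s_o)$ lies between 1 and $\Lambda-1$.

(ii) By (4) and (5), $\beta_*|r_T|-1=r_{T+1}$ has modulus at least $0.01$ and sign $\theta_{T+1}=2\sigma_o-1$. It differs from $\beta w_T-1$ by at most $2e_T+\varepsilon<0.01$. ∎

**Proof of Theorem 2.** From $\mathbf y$, use Fact C and §3.1 to build a network whose outputs are the bits of $f(\mathbf y)$. Compute $\beta=p/q$ and $w_0=a/c$ by Lemma 9. Let $g_1,\dots,g_5$ return $2^T-1,\ p,\ q,\ a,\ cq$. These functions are in $\mathrm{FTC}^0$.

By (2), $\tau$ returns $cq^Tw_T$. The function $g_0$ recomputes $cq^T$ from $\mathbf y$, obtains the integer of Lemma 9(i) by division, and selects the output bits. It is in $\mathrm{FTC}^0$ by Fact A. ∎

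**Proof of Theorem 3.** Exact iteration takes polynomial time, since numerator and denominator lengths grow linearly with the number of steps.

For hardness, take a language in P. Build a one-output network for its characteristic function on the given input, and apply Lemma 9. Put
$$\varphi(w)=\tfrac\beta2\big(1-(\beta-1)w\big),\qquad\text{so that}\qquad\varphi(w)-\tfrac12=\tfrac{\beta-1}2(1-\beta w).$$
Then
$$\mathrm{Tent}_\beta(\varphi(w))=\beta\big(\tfrac12-|\varphi(w)-\tfrac12|\big)=\varphi(V_\beta(w)).$$
The point $x=\varphi(w_0)$ is dyadic and lies in $[0,1]$. We have $\mathrm{Tent}_\beta^T(x)=\varphi(w_T)$. This is below $1/2$ exactly when $\beta w_T>1$, that is, when the output is 1. ∎

## 5. The equation generates its own encoders

It remains to show that $\mathrm{FTC}^0\subseteq\mathcal T$. We construct the five functions of Fact B. The notation in this section is independent of §§3–4.

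**Step 1: basic arithmetic.** We have
$$\tau(1,p,1,a,b)=|pa-b|,\qquad\tau(x,p,1,1,0)=p^{\ell(x)}.$$
The first identity gives $0$, products and $|x-y|$. The second then gives $p^{\ell(x)}$, including the zero test $0^{\ell(x)}$.

For $M=2^{\ell(x)}2^{\ell(y)}>x+y$, we have $x+y=M-((M-x)-y)$, and all three differences are nonnegative. So addition is in $\mathcal T$.

Next, $x\le y$ holds exactly when $x+|x-y|=y$. So $\mathcal T$ has comparisons, definition by cases, $\min$ and $\max(x-y,0)$.

**Step 2: division.** For $b\ge1$, let $\|x\|_b$ be the distance from $x$ to the nearest multiple of $b$. Take $p=2$, $q=1$ and $0\le a\le b$. By induction, $0\le F_t\le b$ and $F_t\equiv\pm2^ta\pmod b$. Therefore
$$\|2^ta\|_b=\min(F_t,\,b-F_t). \tag{6}$$

Given $x$ and $y\ge1$, let $t=\ell(x+1)$, $N=2^t$ and $d=\|x\|_y$. Then $d\le x<N$ and $N\ge2$. Apply (6) twice:

- With $a=x$ and $b=Ny$, it gives $Nd$.
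- With $a=Nd$ and $b=N^2-1$, it gives $\|N^2d\|_{N^2-1}=d$, because $2d\le N^2-1$.

So $\|x\|_y$ is in $\mathcal T$.

Let $r=x\bmod y$. Then $2r<y$ holds exactly when $\|2x+1\|_{2y}>\|2x\|_{2y}$. In that case $r=\|x\|_y$, and otherwise $r=y-\|x\|_y$. So remainders are in $\mathcal T$.

To obtain quotients from remainders we use a device from [16]:
$$\lfloor x/y\rfloor=\big((x+2)(x-r)\big)\bmod\big((x+2)y-1\big).$$
This holds because $x-r=y\lfloor x/y\rfloor$, the number $(x+2)y$ is congruent to 1, and the modulus exceeds $x$. The case $y=0$ is handled by a case distinction.

With $h=\lfloor x/2\rfloor$ we also obtain $2^{\lfloor\log_2x\rfloor^2}=(2^{\ell(h)})^{\ell(h)}$.

**Step 3: change of base.** If $x=\sum x_i2^i$ in binary, put $E(x,B)=\sum x_iB^i$. We compute this for $B\ge3$ by running the map at a slope so close to 2 that its branches follow the binary digits of $x$.

Let $n=\ell(x)$, and define
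$$c=2^{n+1},\qquad a=4x+3-c,\qquad q=2cB^n+1,\qquad p=2q+1,$$
$$M=Bq-p=(B-2)q-1,\qquad U=\frac{B^n-1}{B-1},\qquad Y=\tau(x,p,q,a,cq).$$
By Steps 1 and 2, all seven are computable in $\mathcal T$. We claim that
$$2c\,E(x,B)=\big(B^na+cU+(M-1)(B-2)^nY\big)\bmod M. \tag{7}$$

Let $\theta_0,\dots,\theta_n$ be the binary digits of $2x+1$, most significant first, with 0 replaced by $-1$. Thus $\theta_0=\theta_n=1$. For $t\le n$ put $r_t=\sum_{j=t}^n\theta_j2^{t-j-1}$. Then
$$r_0=a/c,\qquad r_{t+1}=2r_t-\theta_t\ \ (t<n),\qquad2^{t-n-1}\le\theta_tr_t<1.$$

Define $\rho_0=r_0$ and $\rho_{t+1}=(p/q)\rho_t-\theta_t$. Since $p/q=2+1/q\le3$,
$$|\rho_{t+1}-r_{t+1}|\le3|\rho_t-r_t|+1/q.$$
As $q\ge2\cdot3^n$, this gives $|\rho_t-r_t|<3^t/q\le2^{t-n-1}$ for $t\le n$. So $\rho_t$ has sign $\theta_t$, and $|\rho_{t+1}|=V_{p/q}(|\rho_t|)$ for $t<n$. Both $\rho_0$ and $\rho_n$ are positive, so (2) yields
$$Y=cq^n\rho_n=p^na-c\sum_{j<n}\theta_jp^{n-1-j}q^{j+1}.$$

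Modulo $M$ we have $p\equiv Bq$ and $(B-2)q\equiv1$. Therefore
$$(B-2)^nY\equiv B^na-c\sum_{j<n}\theta_jB^{n-1-j}=B^na-c\big(2E(x,B)-U\big).$$
Since $0\le2cE(x,B)<2cB^n\le M$, equation (7) follows. Dividing by $2c$ computes $E(x,B)$ in $\mathcal T$.

**Step 4: bitwise AND.** Let $k=x\wedge y$, and let $e$ be the bitwise exclusive OR of $x$ and $y$. Their digits satisfy $x_i+y_i=e_i+2k_i$. So $w=E(x,4)+E(y,4)$ has binary digit $e_i$ at position $2i$ and $k_i$ at position $2i+1$. For $B\ge3$,
$$E(w,B)=E(e,B^2)+B\,E(k,B^2),$$
$$E(x,B^2)+E(y,B^2)=E(e,B^2)+2E(k,B^2).$$
Take $B=x+3$. Then $k<B^2-2$ and $E(k,B^2)\equiv k\pmod{B^2-2}$. Subtracting the two identities gives
$$x\wedge y=\frac{E(w,B)-E(x,B^2)-E(y,B^2)}{B-2}\bmod(B^2-2).$$

**Proof of Theorem 1.** Steps 1–4 and Fact B give $\mathrm{FTC}^0\subseteq\mathcal T$. Theorem 2 then gives $\mathrm{FP}\subseteq\mathcal T$. The reverse inclusion was shown in §2. ∎

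## 6. Limits

**Proof of Proposition 4.** (a) The basic functions are in FL, and FL is closed under composition. Suppose that $A$, $B$ and the initial value are in FL and do not involve the unknown. Add one constant coordinate to absorb $B$. The solution is then a product of $\ell(x)$ integer matrices of fixed size, applied to the initial vector.

The entries of the result have polynomial length. Modulo a prime of logarithmic length, they can be computed in logarithmic space by multiplying the matrices in order. Add a large power of 2 to make the entries nonnegative, and recover them from their residues by Fact A. (For scalar equations, [4] gives the stronger bound $\mathrm{FTC}^0$.)

(b) Here $F_{t+1}=|pF_t-b|$. The cases $b=0$ and $p=0$ are immediate, so assume $b,p\ge1$. If $p=1$, then $F_t=a-tb$ as long as $tb\le a$. Afterwards $F_t$ alternates between $b-(a\bmod b)$ and $a\bmod b$.

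Let $p\ge2$, and put $u_t=p^ta\bmod b$. For $t\le\ell(x)$ this is computable in logarithmic space by Fact A. We have $F_t\equiv\pm u_t\pmod b$, so $F_t\in\{u_t,b-u_t\}$ whenever $F_t<b$. During this phase, a machine can follow the orbit by storing only $t$ and one bit.

If $s$ is the first time with $F_s\ge b$, the orbit is nondecreasing from then on, and for $t\ge s$
$$F_t=p^{t-s}F_s-b\sum_{j<t-s}p^j.$$
The value $F_s$ is either $a$ or computable from the stored description of $F_{s-1}$. So $F_t$ is computable in logarithmic space. ∎

The normal form in [1] uses a system that depends on the function, and needs no coding beyond a clock. Theorem 2 fixes the equation and uses $\mathrm{FTC}^0$ coding instead. In Theorem 3, the slope is part of the input and the time is unary. The theorem does not settle prediction at a fixed slope such as $3/2$, nor the question in [10] of NP-hardness when the time is written in binary.
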